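\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sg}{\mathrm{s}}
\newcommand{\ls}{\lambda_{\mathrm{s}}}
\newcommand{\lu}{\lambda_{\mathrm{u}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf A necessary and sufficient condition and the exact rate for exponential convergence to the Yaglom limit of standard processes with no negative jumps}

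\bigskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We consider an irreducible standard process on $(0,\infty)$ with no negative jumps which can reach zero.
We prove that its law conditioned on survival converges exponentially fast in total variation if and only if some transition probability is non-singular and the longest sojourn above a high level has a strictly lighter exponential tail than the lifetime.
The second condition is automatic when $\infty$ is an entrance boundary.
In that case the exact rate is the smaller of the spectral gap and the relative decay rate of the singular part of the transition probabilities.
This replaces the strong Feller property in a theorem of Yamato by the optimal hypothesis.
Examples show that the spectral gap alone determines neither the convergence nor its rate.
\end{abstract}

\section{Introduction}

For Markov processes on the line with no negative jumps, quasi-stationary distributions can be written in terms of the scale function of \citet{Noba}.
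This was done by \citet{NY} for a standard process $X$ on $(0,\infty)$ killed at zero.
When $\infty$ is an entrance boundary, they found a unique quasi-stationary distribution $\nu$.
Under a continuity condition on the transition semigroup $(p_t)$, they also showed that $\nu$ is the \emph{Yaglom limit}, that is, the limit of $\bP_x[X_t\in\cdot\mid\zeta>t]$, where $\zeta$ is the lifetime.
\citet{Yamato} identified the spectrum of the generator with the zero set of an entire function.
Let $-\lambda_0$ be the leading eigenvalue and $-\lambda_1$ the supremum of the real parts of the others.
His Theorem 5.2 states that, if $(p_t)$ is strong Feller, then $\lambda_1>\lambda_0$ and $\e^{\lambda_0t}p_t$ converges to a rank one projection $\pi$ at every exponential rate below $\lambda_1-\lambda_0$.

Our first purpose is to find the optimal hypothesis and the exact rate in this theorem.
Both depend on the singular part of $p_t(x,\cdot)$ with respect to the reference measure, whose decay rate we call $\ls$.
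If all the $p_t(x,\cdot)$ are singular, convergence in total variation is impossible.
We show that this is the only obstruction: as soon as one $p_t(x,\cdot)$ is non-singular,
\[
-\lim_{t\to\infty}\frac1t\log\sup_{\|f\|_\infty\le1}\|\e^{\lambda_0t}p_tf-\pi f\|_\infty=(\lambda_1\wedge\ls)-\lambda_0>0
\]
(Theorem \ref{thm:entrance}).
The strong Feller property forces $\ls=\infty$, but $\lambda_0<\ls<\lambda_1$ does occur in general.
For spectrally positive L\'evy processes time-changed by a continuous rate function, non-singularity follows from the entrance condition, whatever the L\'evy measure.

Our second purpose is to remove the entrance condition, and with it the assumption that killing occurs only at zero.
Theorem \ref{thm:main} gives a necessary and sufficient condition for exponential convergence to the Yaglom limit in this generality.
Theorem \ref{thm:rate} gives the exact rates in operator norm, with and without a weight.
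For a fixed starting point we obtain upper and lower bounds on the rate.
They coincide under the entrance condition; we do not determine this pointwise rate in the cases where they differ.

Let us compare these results with earlier work.
The proof in \citet{Yamato}, like that of \citet{KS} for L\'evy processes in a bounded interval, rests on compactness of $p_t$, which can fail under our hypotheses.
Uniform and weighted exponential convergence of general semigroups were characterized by minorization, Lyapunov and Harnack type conditions in \citet{CV16} and \citet{BCGM}; see also \citet{CV23}.
The sufficient condition closest to ours is that of \citet{CG}, who use crossing of paths and require a uniform overlap of the laws of the crossing times.
These criteria do not identify the rate.
\citet{Hennion} and \citet{Villemonais} control the essential spectral radius of a kernel through uniformly integrable densities or domination by compact kernels.
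Our non-singularity condition concerns one starting point and one time, and the required uniformity is derived from the absence of negative jumps.
For particular classes with one-sided jumps, see \citet{Bertoin19} on growth-fragmentation semigroups, \citet{SW} on refracted L\'evy processes, and \citet{LZZ} on the strong Feller property of nonlinear branching processes.

Several ideas used below are classical.
Non-singularity corresponds to the spread-out condition of renewal theory \citep{Stone}.
The description of a growth bound by a spectral bound and a non-smoothing part is familiar from \citet{NP}.
Our proof of necessity adapts the renewal argument of \citet{Kendall}.
That quasi-compactness excludes periodicity in continuous time is known \citep{Villemonais}; we include a short proof for our setting.

\subsection*{Outline of the paper}

Section \ref{sec:pre} contains the setting and the decay parameters.
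In Section \ref{sec:approx} we approximate $p_t$ by operators of finite rank.
The general theorems are proved in Section \ref{sec:conv} and specialized to the entrance boundary in Section \ref{sec:entrance}.
Section \ref{sec:check} shows how to verify the conditions.
Appendix \ref{app} collects the counterexamples.

\section{Preliminary}\label{sec:pre}

Let $X=(\Omega,\mathcal F,\mathcal F_t,X_t,\theta_t,\bP_x)$ be a standard process on $I=(0,\infty)$ with cemetery $\partial$ and lifetime $\zeta$, whose paths have no negative jumps before $\zeta$.
Functions on $I$ are universally measurable and vanish at $\partial$.
We write $p_tf(x)=\bE_x[f(X_t)]$ and $R^{(q)}=\int_0^\infty\e^{-qt}p_t\,dt$, and we denote the action on measures by $\mu p_t$.
The total variation norm is $\|\mu\|=|\mu|(I)$.
Set
\[
\tau_A:=\inf\{t\ge0\mid X_t\in A\},\qquad \tau_y:=\tau_{\{y\}}\quad(y\in I),\qquad \tau_0:=\lim_{y\downarrow0}\tau_y .
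\]
Under $\bP_x$ and for $y\le x$, the time $\tau_y$ is the first entry into $(0,y]$.
Quasi-left continuity gives $\tau_0\ge\zeta$, with equality on $\{\tau_0<\infty\}$.
Throughout the paper we assume:
\begin{description}
\item[(A)] The function $(x,y)\mapsto\bE_x[\exp(-\inf\{t>0\mid X_t=y\})]$ is Borel, and there is a Radon measure $m$ on $I$ such that $m(N)=0$ if and only if $R^{(1)}1_N\equiv0$.
\item[(Irr)] $\bP_x[\tau_y<\infty]>0$ for all $x\in I$ and $y\in[0,\infty)$.
\end{description}
Both are among the assumptions of \citet[Theorem 5.2]{Yamato}.
No condition is imposed at $\infty$, and killing inside $I$ is allowed.

Since $R^{(1)}1_N(x)\ge\bE_x[\e^{-\tau_y}]R^{(1)}1_N(y)$, each measure $m_x:=\delta_xR^{(1)}$ is equivalent to $m$.
Also $m_xp_t\le\e^tm_x$, so $\mu\ll m$ implies $\mu p_t\ll m$.
Writing $\mu=\mu^{\ac}+\mu^{\sg}$ for the Lebesgue decomposition with respect to $m$, we get
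\begin{equation}\label{eq:sing}
(\mu p_t)^{\sg}=(\mu^{\sg}p_t)^{\sg}\le\mu^{\sg}p_t\qquad(\mu\ge0).
\end{equation}
The non-singularity condition is the following.
\begin{description}
\item[(NS)] $(\delta_xp_t)^{\ac}\ne0$ for some $x\in I$ and $t>0$.
\end{description}

\subsection{The scale function}

Let $W^{(q)}(x,u)$, for $x\in[0,\infty)$ and $u\in I$, be the scale function of $X$.
Put $W=W^{(0)}$ and $\overline W(x,z)=\int_{(x,z)}W(x,u)m(du)$.
We need the following facts from \citet[Theorem 3.6]{Noba} and \citet[Sections 2 and 3]{NY}, in the form recalled in \citet[Section 2.1]{Yamato}.
The function $W$ is non-negative, and $\overline W(x,z)<\infty$ for $z<\infty$.
The function $q\mapsto W^{(q)}(x,u)$ is entire, and $|W^{(q)}(x,u)|\le W(x,u)\e^{|q|\overline W(x,u)}$.
Hence, for bounded $f$ with bounded support,
\[
W^{(q)}f(x):=\int_{(x,\infty)}W^{(q)}(x,u)f(u)m(du)
\]
is entire in $q$.
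If $q\ge0$, $x<z$ and $f$ vanishes on $[z,\infty)$, then
\[
\bE_x\Big[\int_0^{\tau_{[z,\infty)}}\e^{-qt}f(X_t)dt\Big]=\bE_x[\e^{-q\tau_0},\tau_0<\tau_{[z,\infty)}]\,W^{(q)}f(0)-W^{(q)}f(x).
\]
Paths are bounded on compact subsets of $[0,\zeta)$.
On $\{\tau_0<\infty\}$ they are bounded on $[0,\zeta)$, because the strong Markov property excludes infinitely many passages from $2$ to $1$ in finite time.
Letting $z\to\infty$, we obtain
\begin{equation}\label{eq:res}
R^{(q)}f(x)=F_q(x)W^{(q)}f(0)-W^{(q)}f(x),\qquad F_q(x):=\bE_x[\e^{-q\tau_0},\tau_0<\infty],
\end{equation}
for $q\ge0$ and bounded $f$ with bounded support.
In the other direction, the Markov property gives
\begin{equation}\label{eq:F}
F_q=F_1+(1-q)R^{(q)}F_1\qquad(q>0).
\end{equation}

\subsection{Decay parameters}

Define
\[
\lambda_0:=\sup\Big\{\lambda\in\bR\ \Big|\ \int_0^\infty\e^{\lambda t}\bP_x[\zeta>t]dt<\infty\Big\}\ge0 .
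\]
By (Irr) this does not depend on $x$.
Repeating a round trip from $x$ to another point shows that $\bP_x[\zeta>t]>0$ for all $t$ and that $\lambda_0<\infty$.
Next, set
\begin{align*}
\lambda_1&:=\sup\{\lambda\ge\lambda_0\mid (q+\lambda_0)F_q(x)\text{ extends holomorphically to }\Re q>-\lambda\text{ for all }x\},\\
\ls&:=\sup\{\lambda\ge0\mid \|(\delta_xp_t)^{\sg}\|=O(\e^{-\lambda t})\text{ as $t\to\infty$ for all }x\}.
\end{align*}
No uniformity in $x$ is required in the definition of $\ls$.
In Section \ref{sec:entrance} we check that $\lambda_1$ agrees with the constant in the introduction.

To describe the behaviour near $\infty$, put for $b\in I$
\[
\sigma_b:=\inf\{t\ge0\mid X_t\notin(b,\infty)\},\qquad \Lambda_b:=\sup_{t\ge0}\sigma_b\circ\theta_t .
\]
Thus $\Lambda_b$ is the length of the longest sojourn above $b$.
We call a pair $(\lambda,b)\in(0,\infty)\times I$ \emph{admissible} if $\bE_x[\e^{\lambda\Lambda_b}]<\infty$.
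By (Irr) and $\Lambda_b\ge\Lambda_b\circ\theta_{\tau_y}$, this does not depend on $x$.
With $\sup\emptyset=0$, define
\begin{align*}
\lambda_\infty&:=\sup\{\lambda>0\mid(\lambda,b)\text{ is admissible for some }b\},\\
\lu&:=\sup\{\lambda>0\mid\textstyle\sup_x\bE_x[\e^{\lambda\sigma_b}]<\infty\text{ for some }b\}.
\end{align*}
Since $\Lambda_b\le\zeta$, we always have $\lambda_\infty\ge\lambda_0$.

\begin{Lem}\label{lem:lu}
\begin{enumerate}
\item If $0<\lambda<\lu$, then $\sup_x\bE_x[\zeta]<\infty$, and there is an admissible pair $(\lambda,b)$ with $\sup_x\bE_x[\e^{\lambda\sigma_b}]<\infty$. In particular $\lu\le\lambda_\infty$.
\item If $\overline W(0,\infty)<\infty$, then $\lu=\lambda_\infty=\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Take $\lambda'>\lambda$ and $b$ with $\sup_x\bP_x[\sigma_b>t]\le C\e^{-\lambda't}$.
At time $\sigma_b$ the process is dead or in $(0,b]$.
For $y\le b$ we have $\bP_y[\zeta\le L]\ge\bP_b[\tau_0\le L]$, which is positive for large $L$.
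Hence $\inf_x\bP_x[\zeta\le L']>0$ for some $L'$, and $\sup_x\bE_x[\zeta]<\infty$.
Admissibility follows from
\[
\bP_x[\Lambda_b>t+1]\le\sum_{n\ge0}\bP_x[\zeta>n,\ \sigma_b\circ\theta_n>t]\le(1+\bE_x[\zeta])\,C\e^{-\lambda't}.
\]
(ii) By \eqref{eq:res} with $q=0$ and monotone convergence,
$\bE_x[\sigma_b]\le\int_{(b,\infty)}W(0,u)m(du)=:\eps_b$ for all $x$.
The Markov property gives $\bP_x[\sigma_b>n]\le\eps_b^n$, and $\eps_b\to0$ as $b\to\infty$.
\end{proof}

\section{Finite rank approximation of the transition semigroup}\label{sec:approx}

In this section we fix an admissible pair $(\lambda,b)$ and put
\[
V(x)=V_{\lambda,b}(x):=\bE_x[\e^{\lambda\sigma_b}]\in[1,\infty)\qquad(x\in I).
\]
Let $\cM_V$ be the Banach space of complex measures on $I$ with $\|\mu\|_V:=|\mu|(V)<\infty$, and let $T_t\mu:=\mu p_t$.
The first lemma says that a suitable finite set is hit quickly from every starting point.
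It is the source of all the uniformity in $x$ below.

\begin{Lem}\label{lem:grid}
There is $B<\infty$ such that, for all $t\ge0$, we have $p_tV\le B$ on $(0,b]$ and $p_tV\le\e^{-\lambda t}V+B$ on $I$.
Moreover, there is a finite set $D\subset(0,b]$ containing $b$ such that
\begin{equation}\label{eq:taboo}
\bE_x[V(X_n),\tau_D>n]\le\e^{-\lambda n}V(x)\qquad(x\in I,\ n=0,1,\dots).
\end{equation}
Consequently, with $k(x):=\bP_x[\tau_D\le1]$,
\begin{equation}\label{eq:drift}
p_1V\le\e^{-\lambda}V+Bk .
\end{equation}
\end{Lem}

\begin{proof}
Choose $L$ with $c:=\bP_b[\tau_0\le L]>0$.
For $x\le b$ we have $\bP_b[\tau_x\le L]\ge c$, so the strong Markov property at $\tau_x$ gives
\[
p_tV(x)\le\bE_x[\e^{\lambda\Lambda_b}]\le c^{-1}\bE_b[\e^{\lambda\Lambda_b}]=:B .
\]
For $x>b$ we have $\sigma_b=\tau_b\wedge\zeta$ and
\begin{equation}\label{eq:above}
\bE_x[V(X_t),\tau_b>t]=\e^{-\lambda t}\bE_x[\e^{\lambda\sigma_b},\sigma_b>t]\le\e^{-\lambda t}V(x).
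\end{equation}
The first assertion follows from the strong Markov property at $\tau_b$.

For $y\in[0,b]$ put $g(y):=\bE_b[\e^{\lambda\Lambda_b}(\tau_y\wedge\zeta\wedge(L+1))]$.
This function is bounded and non-increasing.
It is right-continuous on $(0,b)$ by quasi-left continuity, and at $0$ by the definition of $\tau_0$.
For $0\le d<x\le b$,
\begin{equation}\label{eq:g}
c\,\bE_x[\e^{\lambda\Lambda_b},\tau_d\wedge\zeta>1]\le\bE_b[\e^{\lambda\Lambda_b},\ \tau_x\le L,\ \tau_d\wedge\zeta>\tau_x+1]\le g(d)-g(x).
\end{equation}
Let $d_0=0$ and $d_{i+1}=b\wedge\inf\{x\in(d_i,b]\mid g(d_i)-g(x)\ge c\e^{-\lambda}\}$.
By right-continuity, $g$ drops by at least $c\e^{-\lambda}$ in each step that ends below $b$.
So $d_N=b$ for some $N$, and we take $D=\{d_1,\dots,d_N\}$.

Consider \eqref{eq:taboo} for $n=1$.
Its left side vanishes for $x\in D$.
For $x\in(d_i,d_{i+1})$ it is at most $\bE_x[\e^{\lambda\Lambda_b},\tau_{d_i}\wedge\zeta>1]\le\e^{-\lambda}$, by \eqref{eq:g}.
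For $x>b$ we use \eqref{eq:above}.
The Markov property extends \eqref{eq:taboo} to all $n$, and the strong Markov property at $\tau_D$ gives \eqref{eq:drift}.
\end{proof}

\begin{Lem}\label{lem:cont}
If $\alpha\in\cM_V$ and $\alpha\ll m$, then $t\mapsto\alpha p_t$ is continuous from $[0,\infty)$ to $\cM_V$.
\end{Lem}

\begin{proof}
We have $\|T_t\|\le1+B$ and $m_b(V)\le B$.
By density and the semigroup property, it suffices to prove continuity at $t=0$ for $\alpha=f\cdot m_b$ with $f$ bounded and continuous.
In that case
\[
\|\alpha p_t-\alpha\|_V\le\bE_{m_b}\big[|f(X_0)-f(X_t)|V(X_t)\big]+\|f\|_\infty\|m_bp_t-m_b\|_V .
\]
The second term tends to $0$ because $m_bp_t=\e^t\int_t^\infty\e^{-s}\delta_bp_s\,ds$.
The first tends to $0$ by right-continuity of paths, since $m_bp_t\le\e^tm_b$ makes $(V(X_t))_{t\le1}$ uniformly integrable under $\bP_{m_b}$.
\end{proof}

\begin{Prop}\label{prop:rank}
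Let $0<\vartheta<\lambda\wedge\ls$.
There are bounded operators $K_n$ of finite rank on $\cM_V$ with $\|T_n-K_n\|=O(\e^{-\vartheta n})$.
\end{Prop}

\begin{proof}
Fix $d\in D$ and put $a_n=(\delta_dp_n)^{\sg}(V)$.
By \eqref{eq:sing} and \eqref{eq:drift},
$a_{n+1}\le\e^{-\lambda}a_n+B\|(\delta_dp_n)^{\sg}\|$, and so $a_n=O(\e^{-\vartheta n})$.
For $s\in[n,n+1]$, the measure $\delta_dp_s$ is within distance $(1+B)a_n$ of $(\delta_dp_n)^{\ac}p_{s-n}$, which is continuous in $s$ by Lemma \ref{lem:cont}.
Hence there is a step function $\beta_d:[0,\infty)\to\cM_V$, with finitely many steps in each bounded interval, such that
\[
\|\delta_dp_s-\beta_d(s)\|_V\le C\e^{-\vartheta s}\qquad(s\ge0).
\]
As $D$ is finite, $C$ can be taken independent of $d$, and
\[
K_n\mu:=\int_I\bE_x\big[\beta_{X_{\tau_D}}(n-\tau_D),\ \tau_D\le n\big]\mu(dx)
\]
is a bounded operator of finite rank.
By the strong Markov property at $\tau_D$,
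\[
\|T_n\mu-K_n\mu\|_V\le\int_I\Big(\bE_x[V(X_n),\tau_D>n]+C\e^{-\vartheta n}\bE_x[\e^{\vartheta\tau_D},\tau_D<\infty]\Big)|\mu|(dx).
\]
From \eqref{eq:taboo} we have $\bP_x[j<\tau_D<\infty]\le\e^{-\lambda j}V(x)$ for all integers $j\ge0$.
Thus the integrand is at most $C'\e^{-\vartheta n}V(x)$.
\end{proof}

We next show that a single absolutely continuous component makes the singular part decay strictly faster than the total mass.

\begin{Prop}\label{prop:ls}
Suppose $\lambda>\lambda_0$.
\begin{enumerate}
\item There is a function $h$ with $0<h\le CV$ and $\e^{\lambda_0t}p_th\le h$ for all $t\ge0$. Moreover, $\sup_t\e^{\lambda_0t}\|T_t\|<\infty$.
\item If (NS) holds, then $\ls>\lambda_0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) If $\lambda_0=0$, take $h=1$.
Otherwise, for $0<r<\lambda_0$ put $G_r(x)=\bE_x[\int_0^\zeta\e^{rt}dt]<\infty$.
Then $\e^{rt}p_tG_r\le G_r$, and the strong Markov property gives
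\[
G_r(x)\ge\bP_x[\tau_y<\infty]G_r(y)\quad(x,y\in I),\qquad G_r(x)\le V(x)\big(\lambda^{-1}+G_r(b)\big)\quad(x>b).
\]
The first inequality shows that $G_r\le G_r(b)/\bP_b[\tau_0<\infty]$ on $(0,b]$.
Since $G_r(b)\ge\bE_b[\zeta]>0$, it follows that
$\bP_x[\tau_b<\infty]\le G_r(x)/G_r(b)\le CV(x)$, with $C$ independent of $r$.
By Fatou's lemma, $h:=\liminf_nG_{r_n}/G_{r_n}(b)$ with $r_n\uparrow\lambda_0$ has the stated properties.

In both cases $h(x)\ge\bP_x[\tau_b<\infty]\ge k(x)\min_{d\in D}\bP_d[\tau_b<\infty]$.
Put $a=\e^{\lambda_0-\lambda}<1$.
Then \eqref{eq:drift} gives $\e^{\lambda_0}p_1V\le aV+C'h$.
By induction $\e^{\lambda_0n}p_nV\le V+C'h/(1-a)$, which proves the bound on $\|T_t\|$.

(ii) Let $\alpha=(\delta_{x_0}p_{t_0})^{\ac}\ne0$.
Choose $L$ with $c_1:=\min_{d\in D}\bP_d[\tau_{x_0}\le L]>0$, and an integer $N\ge t_0+L+1$.
For $0\le\mu\in\cM_V$,
\[
\mu p_N\ge\bE_\mu\big[\alpha p_{N-t_0-\tau_{x_0}},\ \tau_{x_0}\le L+1\big],
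\]
and the right side is absolutely continuous.
We have $\bP_\mu[\tau_{x_0}\le L+1]\ge c_1\mu(k)$, and $s\mapsto\alpha p_s(h)$ is positive and continuous by Lemma \ref{lem:cont}.
Therefore $(\mu p_N)^{\ac}(h)\ge c_2\mu(k)$, with $c_2>0$ independent of $\mu$.

Put $\mu_n=\e^{\lambda_0n}(\mu p_n)^{\sg}$.
By \eqref{eq:sing}, $\mu_{n+j}=(\mu_n)_j$.
We obtain
\[
\mu_{n+N}(h)\le\mu_n(h)-c_2\mu_n(k),\qquad \mu_{n+1}(V)\le a\mu_n(V)+\e^{\lambda_0}B\mu_n(k).
\]
Summing the first inequality gives $c_2\sum_n\mu_n(k)\le N\mu(h)$.
The second then gives $\sum_n\mu_n(V)\le M\mu(V)$, with $M$ independent of $\mu$.

We finish as in Datko's theorem.
The last bound, applied to $\mu_j$, shows that $\mu_n(V)\le M\mu_j(V)$ for $j\le n$.
Hence $(n+1)\mu_n(V)\le M^2\mu(V)$.
Fixing $n\ge2M^2$ and iterating, we get $\mu_{jn}(V)\le2^{-j}\mu(V)$ for all $j$.
Since $\|(\delta_xp_t)^{\sg}\|$ is non-increasing in $t$, we conclude that $\ls\ge\lambda_0+n^{-1}\log2$.
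\end{proof}

\section{Exponential convergence to the Yaglom limit}\label{sec:conv}

We now state the general results. Only (A) and (Irr) are assumed.

\begin{Thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There are $x\in I$, $\delta>0$ and a distribution $\nu$ on $I$ such that
\begin{equation}\label{eq:point}
\|\bP_x[X_t\in\cdot\mid\zeta>t]-\nu\|=O(\e^{-\delta t}).
\end{equation}
\item Condition (NS) holds and $\lambda_\infty>\lambda_0$.
\end{enumerate}
Suppose they hold.
Then $\lambda_1\wedge\ls>\lambda_0$, the distribution $\nu$ is proportional to $W^{(-\lambda_0)}(0,u)m(du)$, and $\eta(x):=\lim_{t\to\infty}\e^{\lambda_0t}\bP_x[\zeta>t]$ exists in $(0,\infty)$ for every $x$.
Let $(\lambda,b)$ be admissible with $\lambda>\lambda_0$, let $V=V_{\lambda,b}$, and let $0<\delta<(\lambda_1\wedge\ls\wedge\lambda)-\lambda_0$.
Then there is $M<\infty$ such that, for all $t\ge0$ and all distributions $\mu$ with $\mu(V)<\infty$,
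\begin{align}
\|\e^{\lambda_0t}\mu p_t-\mu(\eta)\nu\|_V&\le M\mu(V)\e^{-\delta t},\label{eq:lin}\\
\|\bP_\mu[X_t\in\cdot\mid\zeta>t]-\nu\|&\le\frac{2M\mu(V)}{\mu(\eta)}\e^{-\delta t}.\label{eq:cond}
\end{align}
\end{Thm}

Under these conditions, let $\gamma$ be the supremum of the $\delta$ for which \eqref{eq:point} holds for every $x$, and put
\[
\Delta(t):=\sup_{x\in I}\|\e^{\lambda_0t}\delta_xp_t-\eta(x)\nu\|,\qquad
\Delta_V(t):=\sup_{x\in I}\frac{\|\e^{\lambda_0t}\delta_xp_t-\eta(x)\nu\|_V}{V(x)} .
\]

\begin{Thm}\label{thm:rate}
Suppose (NS) and $\lambda_\infty>\lambda_0$.
\begin{enumerate}
\item $(\lambda_1\wedge\ls\wedge\lambda_\infty)-\lambda_0\le\gamma\le(\lambda_1\wedge\ls)-\lambda_0$.
\item $\Delta(t)\to0$ if and only if $\lu>\lambda_0$, and in that case
\[
-\lim_{t\to\infty}t^{-1}\log\Delta(t)=(\lambda_1\wedge\ls\wedge\lu)-\lambda_0 .
\]
\item Let $(\lambda,b)$ be admissible with $\lambda>\lambda_0$. If $V=V_{\lambda,b}$ is unbounded, then
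\[
-\lim_{t\to\infty}t^{-1}\log\Delta_V(t)=(\lambda_1\wedge\ls\wedge\lambda)-\lambda_0 .
\]
\end{enumerate}
\end{Thm}

If $V$ is bounded, $\Delta_V$ is comparable to $\Delta$ and (ii) applies.
The following lemma gives the necessity in Theorem \ref{thm:main} and the upper bound on $\gamma$.

\begin{Lem}\label{lem:nec}
Suppose \eqref{eq:point} holds for given $x$, $\delta$ and $\nu$. Then:
\begin{enumerate}
\item $\nu\ll m$, and $\|\e^{\lambda_0t}\delta_xp_t-c\nu\|=O(\e^{-\delta t})$ for some $c\in(0,\infty)$;
\item $\|(\delta_xp_t)^{\sg}\|=O(\e^{-(\lambda_0+\delta)t})$, and $(q+\lambda_0)F_q(x)$ extends holomorphically to $\Re q>-\lambda_0-\delta$;
\item (NS) holds and $\lambda_\infty>\lambda_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $u(t)=\bP_x[\zeta>t]$.
By the Markov property, $u(t+s)/u(t)=\bP_\nu[\zeta>s]+O(\e^{-\delta t})$, uniformly in $s$.
Thus the positive monotone function $s\mapsto\bP_\nu[\zeta>s]$ is multiplicative, and equals $\e^{-ls}$ for some $l\ge0$.
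It follows that $\e^{l(t+s)}u(t+s)=\e^{lt}u(t)(1+O(\e^{-\delta t}))$, uniformly in $s\in[0,1]$.
Taking products, $\e^{lt}u(t)=c+O(\e^{-\delta t})$ with $c\in(0,\infty)$.
So $l=\lambda_0$ and the estimate holds.
Applying $p_s$ to it gives $\nu p_s=\e^{-\lambda_0s}\nu$, whence $\nu=(1+\lambda_0)\nu R^{(1)}\ll m$.

(ii) The first claim follows from (i).
Also by (i), the measure-valued function
\begin{equation}\label{eq:pole}
q\longmapsto\delta_xR^{(q)}-\frac{c\,\nu}{q+\lambda_0}
\end{equation}
extends holomorphically, in total variation norm, to $\Re q>-\lambda_0-\delta$.
The second claim now follows from \eqref{eq:F}.

(iii) By (i) and (ii), $\delta_xp_t$ is not singular for large $t$.
Take an independent Poisson process of rate $\kappa>\lambda_0+\delta$, with points $e_1<e_2<\cdots$.
Let $S_0=0$, and let $S_{n+1}$ be the first visit to $x$ at or after the first Poisson point in $(S_n,\infty)$.
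Under $\bP_x$ this is a renewal sequence.
It terminates, because $\bP_x[S_1=\infty]\ge\bP_x[\zeta<e_1]>0$.
The finite $S_n$ with $n\ge1$ are the first visits to $x$ in those intervals $[e_j,e_{j+1})$ which contain a visit.
Hence, with $w_r(y)=\bE_y[\e^{-r\tau_x},\tau_x<\infty]$, we have for real $q>-\lambda_0$
\[
U(q):=\sum_{n\ge0}\bE_x[\e^{-qS_n},S_n<\infty]=1+\kappa R^{(q)}w_{q+\kappa}(x),
\]
and
\[
R^{(q)}1(x)=U(q)H(q),\qquad H(q):=\int_0^\infty\e^{-qt}\bP_x[S_1\wedge\zeta>t]dt .
\]
The map $r\mapsto w_r$ is holomorphic in supremum norm on $\Re r>0$.
By \eqref{eq:pole}, both $R^{(q)}1(x)$ and $U(q)$ have a simple pole at $-\lambda_0$, with residues $c$ and $\kappa c\,\nu(w_{\kappa-\lambda_0})>0$.
So $H$ extends holomorphically to a neighbourhood of $-\lambda_0$.
By Landau's theorem, the Laplace transform of a non-negative function is singular at its abscissa of convergence \citep[Chapter II, Theorem 5b]{Widder}.
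Therefore $\bE_x[\e^{\lambda(S_1\wedge\zeta)}]<\infty$ for some $\lambda>\lambda_0$.
Each sojourn above $x$ lies in one of the intervals $[S_n,S_{n+1}\wedge\zeta]$, and so
\[
\bE_x[\e^{\lambda\Lambda_x}]\le\sum_{n\ge0}\bP_x[S_1<\infty]^n\,\bE_x[\e^{\lambda(S_1\wedge\zeta)}]<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:nec} shows that (a) implies (b).
Assume (b) and fix an admissible pair $(\lambda,b)$ with $\lambda>\lambda_0$.
By Proposition \ref{prop:ls}, $\ls>\lambda_0$.

\emph{Step 1: spectral decomposition.}
We use the formula of \citet{Nussbaum}: for a bounded operator $T$, the spectrum outside the closed disc of radius $\lim_n(\inf_K\|T^n-K\|)^{1/n}$, with $K$ ranging over compact operators, consists of isolated eigenvalues of finite algebraic multiplicity.
For $T_1$ this radius is at most $\e^{-(\lambda\wedge\ls)}$, by Proposition \ref{prop:rank}.
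Take $\vartheta\in(\lambda_0,\lambda\wedge\ls)$ such that $T_1$ has no spectrum on $|z|=\e^{-\vartheta}$; this excludes only countably many values.
The Riesz projection $P$ for the spectrum in $|z|>\e^{-\vartheta}$ has finite rank and commutes with every $T_t$, and
\begin{equation}\label{eq:rest}
\|T_t(1-P)\|\le C\e^{-\vartheta t}\qquad(t\ge0).
\end{equation}
For bounded continuous $f$ we have $\mu p_t(f)\to\mu(f)$ as $t\downarrow0$, and such $f$ separate measures.
So on the finite-dimensional space $P\cM_V$ we have $T_t=\e^{tG}$ for a linear map $G$, whose eigenvalues lie in $\Re q>-\vartheta$.
By Proposition \ref{prop:ls}(i) they lie in $\Re q\le-\lambda_0$, and those on $\Re q=-\lambda_0$ are semisimple.

\emph{Step 2: absence of periodicity.}
Let $G\mu=(-\lambda_0+i\omega)\mu$ with $\omega\in\bR$ and $\|\mu\|=1$.
Then $|\mu|\le\e^{\lambda_0t}|\mu|p_t$.
Integrating the function $h$ of Proposition \ref{prop:ls} shows that equality holds.
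Write $\mu=\varphi\,|\mu|$ with $|\varphi|=1$. Then
\[
\bE_{|\mu|}\big[\varphi(X_0)\overline{\varphi(X_t)},\ t<\zeta\big]=\e^{(-\lambda_0+i\omega)t}=\e^{i\omega t}\,\bP_{|\mu|}[t<\zeta].
\]
Hence $\varphi(X_0)=\e^{i\omega t}\varphi(X_t)$ holds $\bP_{|\mu|}$-a.s.\ on $\{t<\zeta\}$.
It follows that $T_t(\varphi^j|\mu|)=\e^{(-\lambda_0+ij\omega)t}\varphi^j|\mu|$ for every integer $j$.
These measures belong to $P\cM_V$, and $G$ has only finitely many eigenvalues, so $\omega=0$.

Consequently $\e^{\lambda_0t}T_t$ converges exponentially fast in norm to a projection $P_0$, namely $P$ followed by the spectral projection of $G$ at $-\lambda_0$.
The measure $P_0\delta_x$ is non-negative, and it is non-zero by the definition of $\lambda_0$.
Its mass is $\eta(x)$.
Taking Laplace transforms and using \eqref{eq:F}, we see that $\lambda_1>\lambda_0$.

\emph{Step 3: identification of the rate and the limit.}
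Given $\delta$ as in the statement, we may choose $\vartheta$ in Step 1 with $\lambda_0+\delta<\vartheta<\lambda_1\wedge\ls\wedge\lambda$.
Let $f$ be bounded with bounded support.
By \eqref{eq:rest}, the function
\[
R^{(q)}f(x)-\big((q-G)^{-1}P\delta_x\big)(f)
\]
extends holomorphically to $\Re q>-\vartheta$.
By \eqref{eq:res}, so does $(q+\lambda_0)R^{(q)}f(x)$.
Such $f$ separate measures, so $(q-G)^{-1}P\delta_x$ has no pole other than $-\lambda_0$.
Its residue at an eigenvalue of $G$ is the component of $P\delta_x$ in the corresponding generalized eigenspace.
Thus $P\delta_x=P_0\delta_x$.
Comparing residues at $-\lambda_0$ in \eqref{eq:res} gives
\begin{equation}\label{eq:residue}
P_0\delta_x(du)=\Big(\lim_{q\to-\lambda_0}(q+\lambda_0)F_q(x)\Big)W^{(-\lambda_0)}(0,u)m(du).
\end{equation}
Hence $P_0\delta_x=\eta(x)\nu$, where $\nu$ is the normalization of $W^{(-\lambda_0)}(0,u)m(du)$.

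Now \eqref{eq:rest} gives \eqref{eq:lin} for $\mu=\delta_x$, and integration in $x$ gives it for all $\mu$.
Finally, \eqref{eq:cond} follows from the inequality $\|\alpha/\|\alpha\|-\beta/\|\beta\|\|\le2\|\alpha-\beta\|/\|\beta\|$.
In particular (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Part (i) follows from \eqref{eq:cond} and Lemma \ref{lem:nec}(ii).

By \eqref{eq:lin} we have $\nu p_t=\e^{-\lambda_0t}\nu$, $p_t\eta=\e^{-\lambda_0t}\eta$ and $\nu(\eta)=1$.
So the kernels $\e^{\lambda_0t}p_t-\eta\otimes\nu$ form a semigroup.
Hence $\Delta_V$ is submultiplicative and locally bounded.
The same holds for $\Delta$ once it is finite at one time, because then $\eta$ is bounded.
The limits in (ii) and (iii) therefore exist, and $\Delta(t)\to0$ implies exponential decay.
If $\Delta(t)$ or $\Delta_V(t)$ is $O(\e^{-\delta t})$, then $\delta\le\gamma\le(\lambda_1\wedge\ls)-\lambda_0$.

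(ii) If $\lu>\lambda_0$, Lemma \ref{lem:lu}(i) and \eqref{eq:lin} show that $\Delta(t)=O(\e^{-\delta t})$ for all $\delta<(\lambda_1\wedge\ls\wedge\lu)-\lambda_0$.
Conversely, suppose $\Delta(t)=O(\e^{-\delta t})$ with $\delta>0$, and let $0<r<\lambda_0+\delta$.
We have
\[
\sup_x\bP_x[\sigma_b>t]\le\e^{-\lambda_0t}\big(\Delta(t)+\|\eta\|_\infty\,\nu(b,\infty)\big).
\]
Choosing first $t$ and then $b$ large, we make the right side at most $\e^{-rt}$.
The Markov property gives $\sup_x\bP_x[\sigma_b>nt]\le\e^{-rnt}$.
Hence $\lu\ge\lambda_0+\delta$.

(iii) In view of \eqref{eq:lin}, it remains to show that $\Delta_V(t)\ge\e^{-(\lambda-\lambda_0)t}$.
By \eqref{eq:above}, $p_tV\ge\e^{-\lambda t}V-1$.
For $\lambda'\in(\lambda_0,\lambda)$ the pair $(\lambda',b)$ is admissible, so \eqref{eq:lin} and Jensen's inequality give $\eta\le CV_{\lambda',b}\le CV^{\lambda'/\lambda}$.
Along a sequence with $V(x_n)\to\infty$ we obtain
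\[
\Delta_V(t)\ge\limsup_{n\to\infty}\frac{\e^{\lambda_0t}p_tV(x_n)-\eta(x_n)\nu(V)}{V(x_n)}\ge\e^{-(\lambda-\lambda_0)t}.\qedhere
\]
\end{proof}

\section{The case of an entrance boundary}\label{sec:entrance}

In this section we assume $\zeta=\tau_0<\infty$ almost surely.
The boundary $\infty$ is called \emph{entrance} if $\overline W(0,\infty)<\infty$.
In that case the following is known; see \citet[Theorem 5.3, Proposition 5.19]{NY} and \citet[Sections 2.2 and 4]{Yamato}.
The function
\[
Z^{(q)}(x):=1+q\int_{(x,\infty)}W^{(q)}(x,u)m(du)
\]
is entire in $q$ and tends to $1$ as $x\to\infty$, and $F_q(x)=Z^{(q)}(x)/Z^{(q)}(0)$.
The point $-\lambda_0$ is a simple zero of $q\mapsto Z^{(q)}(0)$, with derivative $\rho>0$.
The unique quasi-stationary distribution is $\nu(du)=\lambda_0W^{(-\lambda_0)}(0,u)m(du)$.

Since $Z^{(q)}(x)\to1$, each zero of $Z^{(q)}(0)$ is a pole of $F_q(x)$ for large $x$. Therefore
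\[
\lambda_1=-\sup\{\Re q\mid Z^{(q)}(0)=0,\ q\ne-\lambda_0\},
\]
which is the definition in \citet{Yamato}.
Put $\pi f(x):=(\rho\lambda_0)^{-1}Z^{(-\lambda_0)}(x)\nu(f)$.

\begin{Thm}\label{thm:entrance}
\begin{enumerate}
\item Suppose $\infty$ is entrance and (NS) holds. Then
\[
-\lim_{t\to\infty}\frac1t\log\sup_{\|f\|_\infty\le1}\|\e^{\lambda_0t}p_tf-\pi f\|_\infty=\gamma=(\lambda_1\wedge\ls)-\lambda_0>0 .
\]
For every $\delta\in(0,\gamma)$ there is $M_\delta<\infty$ such that, for every distribution $\mu$ on $I$,
\begin{equation}\label{eq:entr}
\|\bP_\mu[X_t\in\cdot\mid\tau_0>t]-\nu\|\le\frac{M_\delta\,\e^{-\delta t}}{\mu(Z^{(-\lambda_0)})}\qquad(t\ge0).
\end{equation}
\item Suppose $\infty$ is entrance and (NS) fails. Then $\|\bP_x[X_t\in\cdot\mid\tau_0>t]-\nu\|=2$ for all $x\in I$ and $t>0$.
\item Suppose $\infty$ is not entrance. Then there are no positive function $\eta$ and distribution $\nu$ for which $\sup_x\|\e^{\lambda_0t}\delta_xp_t-\eta(x)\nu\|$ decays exponentially.
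\end{enumerate}
\end{Thm}

\begin{proof}
(i) By Lemma \ref{lem:lu}, $\lu=\lambda_\infty=\infty$, and for each $\lambda>0$ there is an admissible pair with $V_{\lambda,b}$ bounded.
By \eqref{eq:residue}, $\eta=Z^{(-\lambda_0)}/(\rho\lambda_0)$.
Now apply Theorems \ref{thm:main} and \ref{thm:rate}.

(ii) The conditional law is singular, whereas $\nu\ll m$.

(iii) Such a decay would imply condition (a) of Theorem \ref{thm:main}, and then $\lu>0$ by Theorem \ref{thm:rate}(ii).
Lemma \ref{lem:lu}(i) would give $\sup_x\bE_x[\tau_0]<\infty$.
But \eqref{eq:res} with $q=0$ and $f=1_{(0,x)}$ shows that $\bE_x[\tau_0]\ge\overline W(0,x)$, which tends to $\infty$.
\end{proof}

\begin{Rem}
The strong Feller property implies $\delta_xp_t\ll m$ for all $x$ and $t>0$ \citep[proof of Lemma 5.3]{Yamato}.
By (A), so does the condition of \citet{NY} that $t\mapsto p_t1_A(x)$ be continuous on $(0,\infty)$ for all $x$ and all Borel $A$.
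Under either condition $\ls=\infty$, and the exact rate is $\lambda_1-\lambda_0$.
\end{Rem}

\begin{Rem}
\citet{Yamato} also allows the starting point $\infty$.
For his extension, $\delta_\infty p_1$ is carried by $I$ and $\e^{\lambda_0}p_1Z^{(-\lambda_0)}(\infty)=Z^{(-\lambda_0)}(\infty)=1$.
So the estimates in (i) extend to $(0,\infty]$ by the Markov property at time $1$.
Note also that Lemma \ref{lem:lu} does not use $\zeta=\tau_0$.
Thus, under (NS) and $\overline W(0,\infty)<\infty$, the exact rate is $(\lambda_1\wedge\ls)-\lambda_0$ for any killing mechanism.
\end{Rem}

\section{Verification of the conditions}\label{sec:check}

Condition (NS) can be read off from passage times.

\begin{Prop}
Condition (NS) holds if and only if, for some $x>y>0$, the measure $\bP_x[\tau_y\in ds]$ on $(0,\infty)$ is not singular with respect to Lebesgue measure.
\end{Prop}

\begin{proof}
If this measure dominates a non-zero measure $g(s)ds$, then $\delta_xp_t\ge\int_0^tg(s)\delta_yp_{t-s}\,ds$.
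The right side is absolutely continuous by (A), and non-zero for large $t$.

Conversely, let $(\delta_xp_t)^{\ac}\neq0$.
Since $\tau_y\uparrow\tau_0\ge\zeta$, there is $y\in(0,x)$ such that $\bP_x[X_t\in\cdot\,,\ t<\tau_y]$ has a non-zero absolutely continuous part $\alpha$, carried by $(y,\infty)$.
Let $N\subset(0,\infty)$ be a Lebesgue null set.
The set on which $s\mapsto\tau_y\circ\theta_s$ is positive and finite is a countable union of intervals, on each of which this function has slope $-1$.
So $\{s\mid\tau_y\circ\theta_s\in N\}$ is null, and $\bP_z[\tau_y\in N]=0$ for $m$-a.e.\ $z$ by (A).
Thus the law of $t+\tau_y$ under $\bP_\alpha$ is absolutely continuous on $(0,\infty)$.
It is non-zero there by (Irr), and it is dominated by $\bP_x[\tau_y\in ds]$.
\end{proof}

Now let $\xi$ be a spectrally positive L\'evy process with non-monotone paths and L\'evy measure $\Pi$, and let $T$ be its hitting time of $0$.
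Let $r:I\to(0,\infty)$ be continuous, and put
\[
A_u=\int_0^u\frac{ds}{r(\xi_s)}\quad(u\le T),\qquad X_t=\xi_{A^{-1}(t)}\quad(t<\zeta:=A_T).
\]
This is the nonlinear branching process with rate function $r$.
We assume $\bP_x[\tau_0<\infty]>0$, so that (A) and (Irr) hold with $m(dx)=dx/r(x)$.
The next proof moves one jump time, as in the stratification method of \citet{DLS}.

\begin{Prop}\label{prop:levy}
\begin{enumerate}
\item If $r$ is not periodic, then (NS) holds. This is the case whenever $\overline W(0,\infty)<\infty$.
\item If $r$ is strictly monotone, then $\ls=\infty$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $t,u>0$ and an $m$-null Borel set $N$.
For each $y\in I$, the function $\Phi(y,a):=1\{a\le t\}p_{t-a}1_N(y)$ vanishes for Lebesgue almost every $a$.
On $\{u<T\}$, let $J$ be the number of $s<u$ with $r(\xi_{s-})\ne r(\xi_s)$.
By Mecke's formula for the Poisson process of jumps,
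\[
\bE_x[J\,\Phi(\xi_u,A_u),\ u<T]=\bE_x\int\Pi(dz)\,1_{E_z}\int_0^{u\wedge T}1\{r(\xi_s)\ne r(\xi_s+z)\}\,\Phi(\xi_u+z,a_z(s))\,ds,
\]
where $E_z$ is the event that $\xi+z$ stays positive on $[0,u]$, and
\[
a_z(s)=\int_0^s\frac{dv}{r(\xi_v)}+\int_s^u\frac{dv}{r(\xi_v+z)} .
\]
The function $a_z$ is locally absolutely continuous, with $a_z'(s)=1/r(\xi_s)-1/r(\xi_s+z)$ almost everywhere.
By the change of variables formula, the preimage of a null set under $a_z$ meets $\{a_z'\ne0\}$ in a null set.
So the expectation vanishes.
Using the Markov property of $\xi$ at $u$ and letting $u$ range over the rationals, we get
\[
\bP_x[X_t\in N,\ r(X)\text{ has a jump in }(0,t)]=0 .
\]
Thus only paths along which $r(X)$ does not jump contribute to $(\delta_xp_t)^{\sg}$.

(i) If $\Pi=0$, then $X$ is a regular diffusion, and so has transition densities \citep[Section 4.11]{IM}.
Otherwise take $z>0$ in the support of $\Pi$, and $y$ with $r(y+z)\ne r(y)$.
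This inequality persists near $(y,z)$, and the expected time that $\xi$ spends near $y$ before $T$ is positive.
By the compensation formula, $r(X)$ jumps before $\zeta$ with positive probability, which gives (NS).
If $r$ is periodic, it is bounded on $[b,\infty)$, so $\bE_x[\sigma_b]\to\infty$ as $x\to\infty$ for every $b$.
Then $\overline W(0,\infty)=\infty$ by Lemma \ref{lem:lu}(ii).

(ii) Every jump of $X$ is now a jump of $r(X)$.
If $\Pi$ is infinite, the singular part therefore vanishes for all $t>0$.
If $\Pi$ is finite, then before its first jump $X$ is either a killed regular diffusion, which has densities, or a deterministic motion, which reaches $0$ in finite time.
In all cases $(\delta_xp_t)^{\sg}=0$ for large $t$.
\end{proof}

We close with an application in which $\infty$ is not entrance.
Let $r(x)=x$, so that $X$ is a continuous-state branching process with branching mechanism $\psi(v)=\log\bE_0[\e^{-v\xi_1}]$.

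\begin{Cor}
Suppose $a:=\psi'(0+)>0$ and $\int^\infty dv/\psi(v)<\infty$.
Then the convergence to the Yaglom limit is exponentially fast in total variation if and only if $\int_1^\infty z^p\,\Pi(dz)<\infty$ for some $p>1$.
\end{Cor}

\begin{proof}
Recall that $\bP_x[\zeta>t]=1-\e^{-xv_t}$, where $v_t'=-\psi(v_t)$ and $v_t\downarrow0$.
Hence $\lambda_0=a$.
Condition (NS) holds by Proposition \ref{prop:levy}.

Assume the moment condition.
Then $\bE_1[X_1^p]<\infty$.
By the branching property and the law of large numbers in $L^p$, we have $x^{-p}\bE_x[X_1^p]\to\e^{-pa}$ as $x\to\infty$.
So for $\lambda\in(a,pa)$ and $f(x)=1+x^p$, there are $b$ and $C$ with $p_1f\le\e^{-\lambda}f+C1_{(0,b]}$.
Since $\bE_x[\zeta]<\infty$, this gives $\sum_jp_jf(x)<\infty$ and
\[
\bP_x[\Lambda_b>n+1]\le\sum_{j\ge0}\bP_x[X_j,\dots,X_{j+n}\in(b,\infty)]\le\e^{-\lambda n}\sum_{j\ge0}p_jf(x).
\]
Thus $\lambda_\infty\ge pa>\lambda_0$, and Theorem \ref{thm:main} applies.

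Conversely, exponential convergence and Lemma \ref{lem:nec}(i) give $\e^{at}v_t=c+O(\e^{-\delta t})$ for some $c,\delta>0$.
The function $\chi(v)=\psi(v)/v-a$ is non-negative and non-decreasing, and $\int_t^\infty\chi(v_s)ds=\log(\e^{at}v_t/c)=O(\e^{-\delta t})$.
Hence $\chi(v_{t+1})=O(\e^{-\delta t})$, that is, $\chi(v)=O(v^{\delta/a})$ as $v\downarrow0$.
Since $v\chi(v)\ge\e^{-1}\Pi(1/v,\infty)$, we get $\Pi(z,\infty)=O(z^{-1-\delta/a})$.
\end{proof}

\appendix
\section{Counterexamples}\label{app}

\subsection{The spectral gap does not determine the convergence}

We identify $I$ with $(0,3)$ by an increasing homeomorphism.
Let $K$ be a distribution on $[1,2]$ whose support contains $2$, and put $\widehat K(q)=\int\e^{-qz}K(dz)$.
Let $X$ move downward at unit speed and be killed at $0$.
While it is in $(0,1)$, let it jump upward at rate $\log2$, with independent jump sizes of law $K$.

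Conditions (A) and (Irr) hold with $m$ the Lebesgue measure.
Each descent from $1$ is interrupted by a jump with probability $1/2$, and $\zeta$ equals $X_0$ plus the sum of the jumps.
So $\sup_x\bE_x[\tau_0]<\infty$, and the upper boundary is entrance.
With $a_x=1-2^{-(x\wedge1)}$,
\[
F_q(x)=\e^{-qx}\Big(1-a_x+a_x\frac{\widehat K(q)}{2-\widehat K(q)}\Big).
\]
Thus $-\lambda_0$ is the real root of $\widehat K(q)=2$, and $-\lambda_1$ is the supremum of the real parts of the other roots.
Let $\mathsf U$ be the uniform distribution and $\mathsf C$ the middle-thirds Cantor distribution on $[1,2]$.

\begin{Prop}
\begin{enumerate}
\item If $K=\delta_2$, the conditional laws do not converge even weakly.
\item If $K=\mathsf U$, the strong Feller property fails, but $\gamma=\lambda_1-\lambda_0>0$.
\item If $K=\mathsf C$, then $\lambda_1>\lambda_0$, but (NS) fails.
\item If $K=(1-\eps)\mathsf C+\eps\mathsf U$ with $\eps>0$ small, then $0<\gamma=\ls-\lambda_0<\lambda_1-\lambda_0$.
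\end{enumerate}
\end{Prop}

\begin{proof}
On $\{t<\zeta\}$, the position $X_t$ equals $x-t$ plus the sum of the jumps made so far.
In (i) this gives $\bE_x[\cos(\pi X_t)\mid\zeta>t]=\cos(\pi(x-t))$, which does not converge.
In (ii), $\delta_xp_t$ has an atom at $x-t$ for $t<x$, and is absolutely continuous for $t\ge3$.

We have $|\widehat{\mathsf C}(i\omega)|=\prod_{j\ge1}|\cos(3^{-j}\omega)|$, which is a positive constant along $\omega=3^n\pi$.
Each convolution power of $\mathsf C$ is of pure type by the Jessen--Wintner theorem, and is therefore singular.
So paths using only jumps drawn from $\mathsf C$ contribute only to the singular part of $\delta_xp_t$.
For $K_\eps=(1-\eps)\mathsf C+\eps\mathsf U$, it follows that (NS) holds if and only if $\eps>0$.

Let $E$ be the event that all jumps are drawn from the Cantor component.
Then $\|(\delta_1p_t)^{\sg}\|\ge\bP_1[\zeta>t,E]$ and
\[
\bE_1[\e^{\lambda\zeta},E]=\e^\lambda\sum_{n\ge0}2^{-n-1}\big((1-\eps)\widehat{\mathsf C}(-\lambda)\big)^n .
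\]
Hence $\ls$ is at most the real solution of $(1-\eps)\widehat{\mathsf C}(-\lambda)=2$.
As $\eps\to0$, this solution and $\lambda_0$ both tend to the number $l>0$ with $\widehat{\mathsf C}(-l)=2$.
Thus $\ls-\lambda_0\to0$.

To prove (iii) and (iv), it remains to bound $\lambda_1-\lambda_0$ away from $0$ for small $\eps\ge0$.
If this were impossible, there would be $\eps_n\to0$ and non-real roots $q_n$ of $\widehat K_{\eps_n}=2$ with $\Re q_n\to-l$.
With $\omega_n=\Im q_n$, this implies $\widehat{\mathsf C}(-l+i\omega_n)\to2$.
The measure $(\e^{lz}-1)\mathsf C(dz)$ is a probability, so $|\widehat{\mathsf C}(-l+i\omega)|\le1+|\widehat{\mathsf C}(i\omega)|$.
Hence $|\widehat{\mathsf C}(i\omega_n)|\to1$.
For $|\omega|\ge3/2$, some $3^{-j}|\omega|$ with $j\ge1$ lies in $[1/2,3/2]$, and so $|\widehat{\mathsf C}(i\omega)|\le\cos(1/2)$.
For $|\omega|\le3/2$ we have $|\widehat{\mathsf C}(i\omega)|\le\cos(\omega/3)$.
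Therefore $\omega_n\to0$.
The two distinct roots $q_n$ and $\overline{q_n}$ then converge to the simple root $-l$ of $\widehat{\mathsf C}=2$, contradicting Hurwitz's theorem.
\end{proof}

\subsection{The convergence need not be uniform in the initial distribution}

The denominator in \eqref{eq:entr} cannot be removed, even for diffusions with smooth coefficients.
Let $\phi$ be a smooth probability density supported in $(1,2)$, and let $x_j=\exp(-4^j)$.
Consider the diffusion with generator $\frac{d}{dm}\frac{d}{dy}$ killed at $0$, where
\[
m'(y)=\frac1{(\e+y)^2\log^2(\e+y)}+\sum_{j\ge1}2^{-j}x_j^{-2}\phi(y/x_j).
\]
Since $\int_0^\infty y\,m(dy)<\infty$, the boundary $0$ is accessible and $\infty$ is entrance.

Let $f$ be the trapezoidal function that equals $1$ on $[x_j,2x_j]$ and vanishes outside $(0,3x_j)$.
Then $\int(f')^2dy=2/x_j$ and $\int f^2dm\ge2^{-j}/x_j$.
So the semigroup killed on leaving $(0,3x_j)$ has norm at least $\exp(-2^{j+1}t)$ on $L^2(m)$.
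By symmetry and interpolation, this norm is at most its norm on $L^\infty$, and hence at most $\bP_{3x_j}[\tau_0>t]$.
On the other hand, $\bP_{3x_j}[X_t\ge y]\le3x_j/y$, because the process is on natural scale.
Thus, for all $t,y>0$,
\[
\bP_{3x_j}[X_t\ge y\mid\tau_0>t]\le3y^{-1}\exp(2^{j+1}t-4^j)\longrightarrow0\qquad(j\to\infty).
\]
It follows that $\sup_x\|\bP_x[X_t\in\cdot\mid\tau_0>t]-\nu\|=2$ for every $t>0$.

\begin{Rem}
\citet{CV18} prove uniform convergence for diffusions under conditions which exclude strong oscillation of $m$ near $0$.
The example shows that some condition of this kind is needed.
The map $y\mapsto\int_0^y\sqrt{m'(v)/2}\,dv$ sends $(0,\infty)$ onto itself and turns the example into a Brownian motion with smooth drift.
So the example conflicts with the unconditional uniformity asserted in \citet[Theorem 1.1]{HZ}.
\end{Rem}

\end{document}
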